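\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\m}{\mathfrak m}
\newcommand{\lm}{\lambda}
\begin{document}
\title{The First Relation Among Matrix Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least degree of a relation among the minimal generators of the invariants of many $n\times n$ matrices is known to be $5$ for $n=2$ and $7$ for $n=3$. We prove that in characteristic zero it is $2n+1$ for every $n\ge2$. This determines the multiplicities of the generators through degree $2n$, for any number of matrices, and the cocharacters of the identity $x^n=0$ through degree $2n-1$. We also confirm a presentation of the ideal of trace identities conjectured by Budzik and Gaiotto.
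\end{abstract}

\section*{Introduction}

Let $F$ be a field of characteristic zero and let $C_n$ be the ring of polynomial invariants of $d$ matrices of size $n\times n$ under simultaneous conjugation. Procesi~\cite{P} and Razmyslov~\cite{Ra} proved that the traces of words generate $C_n$ and that all relations among them follow from the Cayley--Hamilton theorem. This presentation is far from minimal. The relations start in degree $n+1$, but the early ones only say that some generators are redundant. The question of how long this goes on can be asked in three languages.
\begin{description}
\item[Problem 1] Choose a minimal set of homogeneous generators of $C_n$. In what degree does the first relation among them occur, and how many generators are there below that degree?
\item[Problem 2] Let $W_{n,m}$ be the space of multilinear polynomials of degree $m$ in the T-ideal generated by $x^n$. Find its dimension and its $S_m$-character.
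\item[Problem 3] Consider the polynomials of degree at most $j$ in the entries $z_{ab}$ of an $M\times M$ permutation matrix. A multiple of $z_{a_1a_2}z_{a_2a_3}\cdots z_{a_ka_1}$ with $k<M$ vanishes on all $M$-cycles. For which $j$ do such multiples of degree at most $j$ span all the functions of degree at most $j$ that vanish on the $M$-cycles?
\end{description}

Problem~1 has been solved one size at a time; see the survey~\cite{D}. For $n=2$ and large $d$ the first relation has degree~$5$, see~\cite{D2}. For $n=3$ the generators were found by Abeasis and Pittaluga~\cite{AP}, and Benanti and Drensky~\cite{BD} proved that the first relation has degree~$7$ when $d\ge3$. For $d=2$ the generators are also known when $n=4$ and $n=5$, see~\cite{DS} and~\cite{Dj}. The spaces of Problem~2 are studied by Romano~\cite{Ro}. The case $j=1$ of Problem~3 amounts to the classical computation of the dimension of the asymmetric traveling salesman polytope~\cite{GP}. We know of no earlier determination of the first relation for any $n\ge4$ and large~$d$.

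Our answer resembles the Amitsur--Levitzki theorem.

\begin{thm}\label{th:main}
For all $n$ and $d$, minimal homogeneous generators of $C_n$ satisfy no relation of degree at most $2n$. If $n\ge2$ and $d\ge2n+1$, they satisfy a relation of degree $2n+1$.
\end{thm}

The content of the theorem is its first sentence; the relation of degree $2n+1$ comes from a known identity. For small $d$ the first relation may come later, and we do not determine when. For example, it has degree $12$ for two $3\times3$ matrices~\cite{ADS}.

Because of Theorem~\ref{th:main}, the generators of degree at most $2n$ are counted by a sum of Kronecker squares, and this sum has a product formula. One consequence is that for $n<M\le 2n$
\begin{equation}\label{eq:dim}
\dim W_{n,M-1}=\sum_{k=n+1}^{M}(-1)^{k-n-1}\binom{2k-2}{k-n-1}\binom{M-1}{k-1}\frac{M!}{k!}.
\end{equation}

We prove the theorem in the language of Problem~3, where it says that the answer is affirmative whenever $M\ge2j+2$. The translation is made in Section~1. It also gives, by way of a theorem of Rhoades~\cite{Rh}, a short proof of a conjecture of Budzik and Gaiotto~\cite{BG}. The main argument is an induction that passes from $(M,j)$ to $(M-2,j-1)$. It shows that a relation becomes trivial when any one letter is erased. We then have to show that the relation was already trivial, and for this we use vanishing results that rest on the connectivity of chessboard complexes. These are proved in Section~2 and the induction is carried out in Section~3. The last two sections contain the formulas and some examples.

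\section{Trace Identities and Placements}

\begin{nota}
Let $S$ be the polynomial ring on the symbols $\tr(w)$, where $w$ is a nonempty word taken up to rotation and $\tr(w)$ has degree $|w|$. Let $\m$ be the ideal generated by these symbols and let $J_n$ be the kernel of $S\to C_n$. We put $C_0=F$ and $J_0=\m$. For $\pi\in S_m$, let $\tr_\pi(w_1,\ldots,w_m)$ be the product of $\tr(w_aw_{\pi(a)}w_{\pi^2(a)}\cdots)$ over the cycles of $\pi$, and let
$$\Lambda(w_1,\ldots,w_m)=\sum_{\pi\in S_m}\sgn(\pi)\tr_\pi(w_1,\ldots,w_m).$$
\end{nota}

The homogeneous parts of $S$, $J_n$, $\m J_n$ and so on are polynomial functors of the span of the letters. So statements about them may be checked on multilinear parts. They then hold for any number of letters, and also for odd letters with the usual rule of signs.

\begin{thm}[Procesi~\cite{P}, Razmyslov~\cite{Ra}]\label{th:PR}
The map $S\to C_n$ is onto, and $J_n$ is generated by the $\Lambda(w_1,\ldots,w_m)$ with $m>n$.
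\end{thm}

\begin{defn}
Let $X$ be a finite set of letters. A \emph{long cycle} is an element of $\Sym(X)$ with only one cycle. A \emph{placement} is a subset $E$ of $X\times X$ with no two elements in the same row or column. As a directed graph on $X$ it is a disjoint union of cycles and of $|X|-|E|$ paths. A letter is \emph{cyclic} if it lies on a cycle, \emph{fixed} if that cycle has length one, and \emph{isolated} if it lies on no edge. We regard permutations as placements, and we write $[E]$ for the characteristic function of $\{\sigma\in\Sym(X):\sigma\supseteq E\}$.

Let $P_j(X)$ be the span of the $[E]$ with $|E|\le j$. Let $N_j(X)$ be the span of those among them for which $E$ has a cycle, and let $Z_j(X)$ be the space of functions in $P_j(X)$ that vanish on all long cycles.
\end{defn}

We identify a function $g$ on $\Sym(X)$ with the multilinear trace polynomial $\sum(-1)^{c(\sigma)}g(\sigma)\tr_\sigma$, where $c(\sigma)$ is the number of cycles. If $E$ has cycles $u_1,\ldots,u_s$ and paths $w_1,\ldots,w_m$, then
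\begin{equation}\label{eq:dict}
[E]=(-1)^{s+m}\tr(u_1)\cdots\tr(u_s)\Lambda(w_1,\ldots,w_m).
\end{equation}
Hence, if $j=|X|-n-1$, the spaces $P_j(X)$, $N_j(X)$ and $Z_j(X)$ are the multilinear parts of $J_n$, $\m J_n$ and $J_n\cap\m^2$, respectively.

If $E$ does not meet row $b$, or column $c$, then, respectively,
\begin{equation}\label{eq:rc}
[E]=\sum_{c'}[E\cup\{(b,c')\}],\qquad [E]=\sum_{b'}[E\cup\{(b',c)\}],
\end{equation}
where the sums run over the extensions which are placements.

\begin{thm}[Rhoades~\cite{Rh}]
The quotient of $F[z_{ab}:a,b\in X]$ by the ideal generated by the row sums, the column sums, and all products of two variables, equal or not, from the same row or column, has dimension $|X|!$.
\end{thm}

Let $G_j(X)$ be the degree $j$ part of this ring. It is spanned by the placements of size $j$, subject to the relations that the right hand sides of~\eqref{eq:rc} are zero. So it maps onto $P_j(X)/P_{j-1}(X)$. Summed over $j$ both spaces have dimension $|X|!$, and therefore
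\begin{equation}\label{eq:G}
G_j(X)=P_j(X)/P_{j-1}(X).
\end{equation}

This already gives the presentation conjectured in Section~2.2 of~\cite{BG}, where the relations below are called the open loop equations.

\begin{thm}
As an $S$-module, $J_n$ is presented by symbols $\Lambda(w_1,\ldots,w_m)$, $m>n$, symmetric in the words $w_i$, with the following relations for $m>n$:
\begin{align*}
\tr(u)\Lambda(w_1,\ldots,w_m)&=\Lambda(u,w_1,\ldots,w_m)+\sum_i\Lambda(w_1,\ldots,uw_i,\ldots,w_m)\\
&=\Lambda(u,w_1,\ldots,w_m)+\sum_i\Lambda(w_1,\ldots,w_iu,\ldots,w_m).
\end{align*}
\end{thm}
\begin{proof}
Under~\eqref{eq:dict} the multilinear monomials in the generators become the placements of size at most $j$. The relations become~\eqref{eq:rc} for $|E|<j$, with $b$ the last letter of the path $u$ and $c$ its first letter. By~\eqref{eq:G}, the terms of largest size in any linear relation among the $[E]$ can be removed using these relations. Induct on that size.
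\end{proof}

\begin{lem}\label{lem:red}
Minimal homogeneous generators of $C_n$ satisfy no relation of degree at most $r$ if and only if $J_n\cap\m^2=\m J_n$ in degrees at most~$r$.
\end{lem}
\begin{proof}
Lift the generators to $S$ and let $S'$ be the subring they generate, with irrelevant ideal $\m'$. Choose homogeneous $h_i\in J_n$ whose classes form a basis of $(J_n+\m^2)/\m^2$. The lifts and the $h_i$ together give a basis of $\m/\m^2$, so they freely generate $S$. Thus $J_n=(h_i)\oplus J'$, where $J'=J_n\cap S'\subseteq \m'^2$ is the ideal of relations. It follows that $(J_n\cap\m^2)/\m J_n\cong J'/\m'J'$.
\end{proof}

With $j=|X|-n-1$, the inequality $|X|\le2n$ is the same as $|X|\ge2j+2$. So the first half of Theorem~\ref{th:main} is the following statement, for all $j\ge0$:
\begin{equation}\tag{$T_j$}
Z_j(X)=N_j(X)\quad\text{whenever } |X|\ge2j+2.
\end{equation}

\section{Vanishing Lemmas}

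\begin{defn}
A \emph{system} $B$ consists of vector spaces $B(X)$, one for each finite set, and commuting maps $\rho_v:B(X)\to B(X-v)$, all compatible with bijections. We put
$$K^p(B,X)=\bigoplus_{V\subseteq X,\ |V|=p}\sgn_V\otimes B(X-V)$$
with differential $\sum_v (v\wedge\cdot)\otimes\rho_v$, and we write $H^p(B,X)$ for the cohomology.
\end{defn}

This is dual to the complex that computes the homology of an FI-module~\cite{CE}. The space $H^0$ is the common kernel of the $\rho_v$. The vanishing of $H^1$ says that any family $\xi_v\in B(X-v)$ with $\rho_{v'}\xi_v=\rho_v\xi_{v'}$ has the form $\xi_v=\rho_v\xi$.

The spaces $G_j(X)$ form a system, in which $\rho_v$ sets the variables of row $v$ and column $v$ equal to zero. So $\rho_v$ keeps a placement if $v$ is isolated and kills it otherwise. We will also use two quotient systems. Let $D_j$ be $G_j$ modulo the placements with a fixed letter, and let $R_j$ be $G_j$ modulo the placements with a cycle. We will treat $G_j$, $D_j$ and $R_j$ in turn.

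\begin{lem}\label{lem:ss}
Let $B_r\to\cdots\to B_0$ be a complex of systems. Then $H^p(H_0(B),X)$ has a finite filtration whose factors are $\Sym(X)$-subquotients of the spaces $H^{p+a}(B_a,X)$ with $a\ge0$ and $K^{p+a+1}(H_a(B),X)$ with $a\ge1$.
\end{lem}
\begin{proof}
Give $K^i(B_a,X)$ total degree $i-a$. One spectral sequence of this double complex builds the total cohomology in degree $p$ from the $H^{p+a}(B_a,X)$. The other has $E_2^{i,-a}=H^i(H_a(B),X)$. No differential arrives at $E^{p,0}$, and those that leave it go to the terms $E^{p+a+1,-a}$ with $a\ge1$.
\end{proof}

The $j\times N$ chessboard complex is the simplicial complex whose faces are the sets of nonattacking rooks on a $j\times N$ board.

\begin{thm}[Bj\"orner--Lov\'asz--Vre\'cica--\v Zivaljevi\'c~\cite{BLVZ}]\label{th:chess}
The $j\times N$ chessboard complex is $(\nu-2)$-connected, where $\nu=\min\{j,N,\lfloor(j+N+1)/3\rfloor\}$.
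\end{thm}

\begin{lem}\label{lem:G}
If $|X|\ge2j+p+2$, then $H^p(G_j,X)=0$.
\end{lem}
\begin{proof}
For $0\le a\le j$, let $A_a(Y)$ be the space of cochains on the faces with $j-a$ rooks of the chessboard complex on $\{1,\ldots,j\}\times Y$, the empty face included. Coboundary and restriction make $A$ a complex of systems. Let $B=(A\otimes A)_{S_j}$. The orientation signs of the two factors cancel, so the placements of size $j$ on $Y$ are a basis of $B_0(Y)$. The image of $B_1(Y)$ is spanned by the right hand sides of~\eqref{eq:rc}. Hence $H_0(B)=G_j$.

A pair of faces occupies a set $Q\subseteq X$ with $|Q|\le2j<|X|$. It contributes to $K^\bullet((A\otimes A)_a,X)$ a direct summand which is the augmented cochain complex of the simplex on the nonempty set $X-Q$. So $K^\bullet(B_a,X)$ is exact for every $a$.

Now suppose that $H_a(B(Y))\ne0$ with $a\ge1$, and put $N=|Y|$. By the K\"unneth formula $H_q(A(Y))\ne0$ for some $q$ with $1\le q\le j$ and $a\le2q$. Theorem~\ref{th:chess} gives $j-q\ge\nu$, and so $N\le j-q$ or $N\le2j-3q+1$. In either case
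$$N+a\le N+2q\le2j.$$
But the sets $Y$ which occur in $K^{p+a+1}$ have $N+a=|X|-p-1>2j$. Now apply Lemma~\ref{lem:ss}.
\end{proof}

\begin{lem}\label{lem:D}
If $|X|\ge2j+p+3$, then $H^p(D_j,X)=0$. If $|X|=2j+2$, then every irreducible constituent of $H^0(D_j,X)$ has at most two columns.
\end{lem}
\begin{proof}
For $0\le a\le j$ let
$$B_a(Y)=\bigoplus_{Q\subseteq Y,\ |Q|=a}\sgn_Q\otimes G_{j-a}(Y-Q),$$
where $\rho_v$ kills the summands with $v\in Q$. The differential is the signed sum of the maps which remove one letter from $Q$ and adjoin it to the placement as a fixed letter. Then $H_0(B)=D_j$. If $|X|\ge2j+p+2$, Lemma~\ref{lem:G} gives
$$H^{p+a}(B_a,X)=\bigoplus_Q\sgn_Q\otimes H^{p+a}(G_{j-a},X-Q)=0.$$

It remains to consider $H_a(B(Y))$ for $1\le a\le j$ and $|Y|=|X|-p-a-1$. Put $m=|Y|-j$, so that $m\ge|X|-2j-p-1\ge1$. By~\eqref{eq:G}, $B(Y)$ is the multilinear part of the Koszul complex of the elements $\tr(x)$, $x\in Y$, on the module
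$$J_{m-1}/J_m=\ker(C_m\to C_{m-1}).$$
For $k\ge1$ the ring $C_k$ is a polynomial ring in the $\tr(x)$ over the invariants of traceless matrices, so its higher Koszul homology is zero. Therefore $H_a(B(Y))=0$ if $m\ge2$, and the first assertion follows from Lemma~\ref{lem:ss}.

If $|X|=2j+2$ and $p=0$, the only other case is $m=1$, $a=j$. Then the module is the irrelevant ideal of a polynomial ring, and $H_j(B(Y))$ is the sign representation of $\Sym(Y)$. So $K^{j+1}(H_j(B),X)$ is induced from the sign representation of $S_{j+1}\times S_{j+1}$, and its constituents have at most two columns.
\end{proof}

\begin{nota}
Let $D_j^\ell\subseteq D_j$ be spanned by the placements with at least $\ell$ cyclic letters, so that $D_j/D_j^2=R_j$ and $D_j^{j+1}=0$. From here through Section~3, $u$ denotes a derangement of a subset of $X$, possibly empty, and $X-u$ is the complement of that subset. For a function $h$ on $\Sym(X-u)$ we define $[u]h$ linearly by $[u][E]=[u\cup E]$. For $2\le\ell\le j$ put
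$$L_j^\ell(X)=\bigoplus_{|u|=\ell}R_{j-\ell}(X-u),$$
where $\rho_v$ kills the summands in which $u$ moves $v$. The rule $E\mapsto u\cup E$ gives a surjection of systems $\theta:L_j^\ell\to D_j^\ell/D_j^{\ell+1}$, and
\begin{equation}\label{eq:L}
H^p(L_j^\ell,X)=\bigoplus_{|u|=\ell}H^p(R_{j-\ell},X-u).
\end{equation}
An element of $L_j^j(X)$ is simply a scalar function of $u$.
\end{nota}

\begin{lem}\label{lem:layer}
Assume $(T_k)$ for all $k<j$, and let $|X|\ge2j$ and $2\le\ell\le j$. Then $\theta$ is injective on $L_j^\ell(X)$, except possibly when $|X|=2j$ and $\ell=j$. In that case every $\eta\in\ker\theta$ satisfies $\eta(u)+\eta(w)=0$ for each long cycle $w$ on $X-u$.
\end{lem}
\begin{proof}
We will evaluate functions on permutations $uw$, where $w$ is a long cycle on $X-u$. Note that if $E\subseteq uw$ and $|E|<|X-u|$, then all cycles of $E$ are cycles of~$u$.

Let $(h_u)$ be in the kernel, with $h_u$ a combination of acyclic placements of size $j-\ell$. On derangements we then have
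\begin{equation}\label{eq:ker}
\sum_{|u|=\ell}[u]h_u=g'+g'',
\end{equation}
where $g'\in P_{j-1}(X)$ and $g''$ is a combination of placements of size $j$ with more than $\ell$ cyclic letters. If $|u|<\ell$, then $|X-u|>j$, and so $g'(uw)=0$.

We claim that for each $i\le\ell$ we may write, on derangements,
$$g'=\sum_{|u|\ge i}[u]h'_u$$
with $h'_u$ a combination of acyclic placements of size at most $j-1-|u|$. For $i=0$ this is clear. Given it for some $i<\ell$, evaluation at $uw$ with $|u|=i$ shows that $h'_u$ vanishes on long cycles. As $|X-u|\ge2(j-1-i)+2$, we get $h'_u\in N_{j-1-i}(X-u)$. Rewriting these terms and dropping the placements with a fixed letter gives the claim for $i+1$.

Now take $i=\ell$ and evaluate~\eqref{eq:ker} at $uw$ with $|u|=\ell$. Outside the exceptional case $|X-u|>j$, and we find that $h_u-h'_u$ vanishes on long cycles. Since $\ell\ge2$ we have $|X-u|\ge2(j-\ell)+2$, so $h_u-h'_u\in N_{j-\ell}(X-u)$. By~\eqref{eq:G}, $h_u=0$ in $R_{j-\ell}$. In the exceptional case the right side of~\eqref{eq:ker} is zero, and the left side takes the value $\eta(u)+\eta(w)$ at $uw$.
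\end{proof}

\begin{lem}\label{lem:R}
Assume $(T_k)$ for all $k<j$. If $|X|\ge2j+p+3$, then $H^p(R_j,X)=0$.
\end{lem}
\begin{proof}
We induct on $j$, for all $p$ at once. By Lemma~\ref{lem:D} it is enough to show that $H^{p+1}(D_j^\ell/D_j^{\ell+1},X)=0$ for $2\le\ell\le j$. This group involves only sets of size at least $|X|-p-2\ge2j+1$, and on these $\theta$ is an isomorphism. Since $|X|-\ell\ge2(j-\ell)+p+4$, it vanishes by~\eqref{eq:L} and induction.
\end{proof}

\section{The Degree of the First Relation}

\begin{nota}
Fix $v\in X$. For $\tau\in\Sym(X-v)$ and $b\in X-v$, let $\tau^b\in\Sym(X)$ be obtained by inserting $v$ directly after $b$. For a function $g$ on $\Sym(X)$ put
$$\partial_vg(\tau)=\sum_{b\in X-v}g(\tau^b).$$
\end{nota}

If $v$ is isolated in $E$, then $\partial_v[E]=(|X|-|E|-1)[E]$. If $v$ is fixed, then $\partial_v[E]=0$. In all other cases $\partial_v$ erases $v$ from its path or cycle, which lowers the size by one. So if $n=|X|-j-1$, then $\partial_v$ induces $n\rho_v$ on $G_j(X)$.

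For $b,c\in X-v$ we identify the $\tau$ satisfying $\tau(b)=c$ with the permutations of a set $X'$ of $|X|-2$ letters. If $b\ne c$ we do so by treating $bc$ as a single letter $y$, and if $b=c$ by discarding $b$. Define a function on $\Sym(X')$ by
$$\Gamma_{bc}g(\tau)=\partial_vg(\tau)-n\,g(\tau^b).$$

\begin{lem}\label{lem:del}
Let $j\ge1$, let $|X|\ge2j+2$, and assume $(T_{j-1})$. If $g\in Z_j(X)$, then $\Gamma_{bc}g\in N_{j-1}(X')$ for $b\ne c$, and $\partial_vg\in N_j(X-v)$.
\end{lem}
\begin{proof}
We first check that $\Gamma_{bc}[E]\in P_{j-1}(X')$ for all $b,c$ and $|E|\le j$. If $|E|<j$, or if $v$ is not isolated, each of the two terms lies in $P_{j-1}(X')$. Otherwise $\partial_v[E]=n[E]$. If $E$ misses row $b$, then $[E](\tau^b)=[E](\tau)$ and the two terms cancel. If $E$ meets row $b$, the second term is zero. The first is then also zero unless $(b,c)\in E$, and in that case it is a multiple of a placement of size $j-1$ on~$X'$.

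If $b\ne c$, then $\Gamma_{bc}g$ vanishes on long cycles. Since $|X'|\ge2(j-1)+2$, it lies in $N_{j-1}(X')$.

Extend each $\Gamma_{bc}g$ by zero to $\Sym(X-v)$. This adds the edge $(b,c)$ to each placement. The result lies in $N_j(X-v)$, by what we have just proved if $b\ne c$, and because $(b,b)$ is a cycle if $b=c$. Finally,
$$\sum_{b,c}\Gamma_{bc}g(\tau)=\sum_b\bigl(\partial_vg(\tau)-n\,g(\tau^b)\bigr)=(|X|-1-n)\,\partial_vg(\tau)=j\,\partial_vg(\tau),$$
and $j\ne0$.
\end{proof}

For $Q\subset X$, let $g\{Q\}$ be the sum of $g(\sigma)$ over the $\sigma$ with exactly two cycles, supported on $Q$ and on $X-Q$.

\begin{lem}\label{lem:clock}
If $|X|=2j+2$, $g\in Z_j(X)$ and $|Q|=j+1$, then $g\{Q\}=0$.
\end{lem}
\begin{proof}
Here $g$ is a trace identity of $n\times n$ matrices with $n=j+1$. Extend scalars. Substitute for the letters of $Q$ the diagonal matrix $A$ whose entries are the $n$th roots of unity in order, and for the other letters the cyclic shift $B$. Every word is a scalar multiple of some $A^\alpha B^\beta$, and its trace is zero unless $n$ divides both $\alpha$ and $\beta$. So only the long cycles and the permutations counted in $g\{Q\}$ can contribute, and $0=n^2g\{Q\}$.
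\end{proof}

We can now carry out the induction.

\begin{thm}\label{th:T}
If $|X|\ge2j+2$, then $Z_j(X)=N_j(X)$.
\end{thm}
\begin{proof}
Clearly $N_j\subseteq Z_j$, and $Z_0=0$. Let $j\ge1$ and assume $(T_k)$ for $k<j$. Write $\bar g$ for the class in $D_j(X)$ of a function $g\in Z_j(X)$. By Lemma~\ref{lem:del}, $\rho_v\bar g\in D_j^2$ for every $v$.

\emph{Step 1. We may change $g$ by an element of $N_j(X)$ so that all the $\rho_v\bar g$ are zero.} Suppose that they all lie in $D_j^\ell$, with $2\le\ell\le j$. Choose $\xi_v\in L_j^\ell(X-v)$ such that $\theta\xi_v$ is the class of $\rho_v\bar g$. For $v\ne v'$ the element
$$\eta=\rho_{v'}\xi_v-\rho_v\xi_{v'}$$
lies in $\ker\theta$. By Lemma~\ref{lem:layer} it is zero, unless $|X|=2j+2$ and $\ell=j$.

In that case we have, on derangements of $X-v$,
$$\partial_vg=n\sum_{|u|=j}\xi_v(u)[u]+g_v',\qquad g_v'\in P_{j-1}(X-v).$$
The function $g'_v$ vanishes on long cycles, and so it lies in $N_{j-1}$. Hence it vanishes on the permutations with two cycles of lengths $j$ and $j+1$. Fix a $j$-element set $Q\subseteq X-v$ and sum over all such permutations with cycles on $Q$ and on $X-v-Q$. This gives
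$$n\cdot j!\sum_w\xi_v(w)=g\{Q\}+g\{Q\cup\{v\}\},$$
where $w$ runs over the long cycles on $Q$. The last term is zero by Lemma~\ref{lem:clock}, so the left side does not depend on $v\notin Q$. Thus $\sum_w\eta(w)=0$ for each $Q\subseteq X-v-v'$. Since $\eta(u)=-\eta(w)$ for every long cycle $w$ complementary to $u$, we get $\eta=0$ in this case also.

So $(\xi_v)$ is a cocycle. Since $\ell\ge2$ we have $|X|-\ell\ge2(j-\ell)+4$, and $H^1(L_j^\ell,X)=0$ by~\eqref{eq:L} and Lemma~\ref{lem:R}. Hence $\xi_v=\rho_v\xi$ for some $\xi$. After we subtract from $g$ a representative of $\theta\xi$ in $N_j(X)$, all the $\rho_v\bar g$ lie in $D_j^{\ell+1}$. This completes the step.

\emph{Step 2. Reduction to two columns.} If $\bar g=0$, then $g\in N_j+P_{j-1}$. Hence $g\in N_j+Z_{j-1}$, which equals $N_j$ by $(T_{j-1})$. Together with Step~1 this shows that $Z_j(X)/N_j(X)$ is a $\Sym(X)$-subquotient of $H^0(D_j,X)$. By Lemma~\ref{lem:D} we are done if $|X|\ge2j+3$. If $|X|=2j+2$, we need only treat those $g\in Z_j(X)$ which lie in the sum of the isotypic components with at most two columns.

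\emph{Step 3. Two columns.} Fix distinct $b,v,c$. By the branching rule, $\partial_vg$ lies in the components with at most two columns for $\Sym(X-v)$, and so does $\Gamma_{bc}g$ for $\Sym(X'-y)$. Write each of them as in Lemma~\ref{lem:del} and apply the central idempotent for these components. The idempotent kills $[E]$ if three of the letters being permuted are isolated in $E$, since $[E]$ is then invariant under a copy of $S_3$.

A placement of size at most $k$ on $N$ letters, with $\ell$ cyclic letters, has at least $N-2k+\ell$ isolated ones. For $\partial_vg$ this bound is $1+\ell$, so only placements with $\ell=1$ survive. Hence $\partial_vg$ vanishes on derangements. For $\Gamma_{bc}g$ the bound is $2+\ell$, so only placements with $\ell=1$ and $y$ isolated survive. Hence $\Gamma_{bc}g$ vanishes on the permutations which fix no letter other than $y$.

Let $\sigma$ be a derangement of $X$ with a cycle of length at least three, and take $b,v,c$ to be consecutive letters of that cycle. Then $\sigma=\tau^b$ with $\tau(b)=c$, and
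$$n\,g(\sigma)=\partial_vg(\tau)-\Gamma_{bc}g(\tau)=0.$$
So on traceless matrices the identity $g$ reduces to a combination of products $\prod\tr(xx')$, one for each perfect matching of the $2n$ letters. Here $n=j+1\ge2$, so $n^2-1\ge n$, and after extending scalars there are $n$ traceless matrices which are orthonormal for the trace form. Assigning them to the pairs of a matching shows that its coefficient is zero.

Therefore $g$ lies in the ideal $I$ generated by the traces of single letters. These form a regular sequence on $C_n$, so $J_n\cap I=IJ_n$. Hence $g\in N_j(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first sentence follows from Theorem~\ref{th:T} and Lemma~\ref{lem:red}. For the second we use an odd letter $\psi$, as in Rosset~\cite{Ros}, and an even letter $y$. The identity we need is a form of the odd Cayley--Hamilton identity, see~\cite{BPS}.

In $S$ we have $\tr(\psi^{2i})=0$, while the $\tr(\psi^{2i+1})$ and the $\tr(\psi^iy)$ are among the free generators. So, taking $n+1$ arguments each time,
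\begin{align*}
\Lambda(y,\psi^2,\ldots,\psi^2)&=\pm n!\,\tr(\psi^{2n}y),\\
\Lambda(\psi,\psi y,\psi^2,\ldots,\psi^2)&=\pm(n-1)!\,g+\gamma\tr(\psi^{2n}y),
\end{align*}
where $\gamma$ is a scalar and
$$g=\sum_{i=0}^{n-1}\tr(\psi^{2i+1})\tr(\psi^{2n-2i-1}y).$$
Hence $g\in J_n\cap\m^2$.

A nonzero $\Lambda$ cannot have $\psi$ as an argument twice. So if it has more than $n$ arguments and degree at most one in $y$, its total degree is at least $2n$. Every element of $\m J_n$ with the multidegree of $g$ therefore lies in the ideal generated by $\tr(\psi)$ and $\tr(y)$. For $n\ge2$ the term $i=1$ shows that $g$ does not. So $J_n\cap\m^2\ne\m J_n$ in multilinear degree $2n+1$, and Lemma~\ref{lem:red} applies.
\end{proof}

\section{Counting the Generators}

\begin{nota}
Give the letters weights $t_1,\ldots,t_d$, and let $t^w$ be the weight of a word $w$. The symmetric functions $p_k$ and $s_\lm$ are in these variables, $*$ is the Kronecker product, and $\Exp$ is the plethystic exponential. Let $\chi_{n,M}$ be the multigraded Poincar\'e series of the degree $M$ part of $(J_n+\m^2)/\m^2$. The number of minimal generators of $C_n$ of a given multidegree is then the number of cyclic words of that multidegree minus the corresponding coefficient of $\chi_{n,M}$. For any integer $m$ we define $s_{(m,\mu)}$ by the Jacobi--Trudi determinant.
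\end{nota}

We need two known formulas. By Formanek~\cite{F}, the Poincar\'e series of $C_n$ is $\sum s_\lm*s_\lm$ over the $\lm$ with at most $n$ parts. That of $S$ is the sum over all $\lm$, which equals $\prod_k(1-p_k)^{-1}$. By Example~29 of \cite[I.5]{M},
\begin{equation}\label{eq:bern}
\sum_{m\in\mathbb Z}s_{(m,\mu)}=\Exp[p_1]\,s_\mu[p_1-1].
\end{equation}

\begin{thm}\label{th:char}
If $n<M\le2n$, then $\chi_{n,M}$ is the part of degree $M$ in $t$ of the coefficient of $q^{M-n-1}$ in
$$\Psi=\frac1{(1-q)^2}\prod_w\frac{(1-q^{|w|}t^w)^2}{(1-q^{|w|-1}t^w)(1-q^{|w|+1}t^w)},$$
where $w$ runs over all nonempty words.
\end{thm}
\begin{proof}
By Theorem~\ref{th:main}, in degrees at most $2n$ the ideal $J_n$ is generated by the polynomial variables $h_i$ of Lemma~\ref{lem:red}. They have degree greater than $n$, so they generate it freely in this range. Conjugating $\lm$ does not change $s_\lm*s_\lm$. Hence, in degrees at most $2n$,
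\begin{equation}\label{eq:kron}
\sum_M\chi_{n,M}=\prod_k(1-p_k)\sum_{m>n}\sum_\mu s_{(m,\mu)}*s_{(m,\mu)}.
\end{equation}
No restriction on $\mu$ is needed, because $|\mu|<m$ in this range.

In two alphabets, with power sums $p'_k$ and $p''_k$, equation~\eqref{eq:bern} and Cauchy's identity give
$$\sum_{m',m'',\mu}q^{|\mu|}s'_{(m',\mu)}s''_{(m'',\mu)}=\frac1{1-q}\Exp[(1-q)(p'_1+p''_1)+qp'_1p''_1].$$
The Kronecker product acts separately for each $k$. It sends $(p'_k)^r(p''_k)^s$ to $\delta_{rs}k^rr!\,p_k^r$, and so it sends
$$\exp\frac{\alpha p_k'+\alpha p_k''+\beta p_k'p_k''}{k}\quad\text{to}\quad\frac1{1-\beta p_k}\exp\frac{\alpha^2p_k}{k(1-\beta p_k)}.$$
Therefore
$$\prod_k(1-q^kp_k)\sum_{m,\mu}q^{|\mu|}s_{(m,\mu)}*s_{(m,\mu)}=\frac1{1-q}\Exp\left[\frac{(1-q)^2p_1}{1-qp_1}\right]=(1-q)\Psi.$$
On the left, a term of degree $M$ with index $m$ carries the factor $q^{M-m}$. Summing over $m>n$ and comparing with~\eqref{eq:kron} finishes the proof.
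\end{proof}

The same series occurs as the first correction in Murthy's expansion of the Molien--Weyl integral~\cite{Mu}. What is new here is that it counts redundant generators.

\begin{cor}\label{cor:schur}
Define integers $c_\mu^i$ by $\Exp[qp_1^2/(1-q-qp_1)]=\sum c_\mu^iq^is_\mu$. If $n<M\le2n$, then
$$\chi_{n,M}=\sum_{i<M-n}\sum_\mu c_\mu^i\,s_{(M-|\mu|,\mu)}.$$
\end{cor}
\begin{proof}
Use~\eqref{eq:bern} and the identity
\[p_1+\frac{q(p_1-1)^2}{1-qp_1}=q+\frac{(1-q)^2p_1}{1-qp_1}.\qedhere\]
\end{proof}

\begin{cor}
If $n<M\le2n$, the character of $W_{n,M-1}$ is the restriction to $S_{M-1}$ of the $S_M$-character with Frobenius characteristic $\chi_{n,M}$. Its degree is given by~\eqref{eq:dim}.
\end{cor}
\begin{proof}
We use the classical link between nil algebras and traces~\cite{P,Ra}; see~\cite{G} for a detailed account. Fix $y\in X$, and read each long cycle as a word starting just after $y$. By~\eqref{eq:rc}, $P_j(X)$ is spanned by placements with exactly $n+1$ paths, and those with a cycle vanish on long cycles. An acyclic placement with paths $\zeta y\xi,w_1,\ldots,w_n$ gives
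$$\xi\Bigl(\sum_{\pi\in S_n} w_{\pi(1)}\cdots w_{\pi(n)}\Bigr)\zeta,$$
and these polynomials span $W_{n,M-1}$. This proves the first sentence.

For the degree, set $p_1=t$ and $p_k=0$ for $k>1$. Then
$$\Psi=\sum_{k\ge0}\frac{(1-q)^{2k-2}\,t^k}{k!\,(1-qt)^k},$$
and~\eqref{eq:dim} is $M!$ times the coefficient of $q^{M-n-1}t^M$.
\end{proof}

\section{Examples}

\subsection{Multilinear generators}
The number of multilinear minimal generators of $C_n$ in degree $M$ is $(M-1)!-\dim W_{n,M-1}$. It is also the codimension of the identity $x^n=0$ in degree $M-1$. Equation~\eqref{eq:dim} gives the following values.
\begin{center}
\begin{tabular}{c|rrrrrrrr}
$M$&3&4&5&6&7&8&9&10\\\hline
$n=2$&1&0\\
$n=3$&2&5&12&15\\
$n=4$&2&6&23&100&444&1708\\
$n=5$&2&6&24&119&690&4445&30296&206100
\end{tabular}
\end{center}
The row $n=3$ agrees with~\cite{AP}. The bound $M\le2n$ is needed: for $n=2$ and $M=5$ the right side of~\eqref{eq:dim} is $28$, but there are only $24$ long cycles.

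\subsection{The case $M=n+2$}
Corollary~\ref{cor:schur} gives $\chi_{n,n+2}=s_{(n+2)}+s_{(n,2)}+s_{(n,1,1)}$ for $n\ge2$. The dimension is $M^2-3M+2$, one more than that of the asymmetric traveling salesman polytope, as Problem~3 requires.

\subsection{Two $4\times4$ matrices in degree $8$}
In two letters only the one-row $\mu=(k)$ contribute, and
$$\sum_{i\le3}\sum_kc^i_{(k)}t^k=1+3t^2+3t^3+3t^4+t^5+t^6.$$
Since $s_{(3,5)}=-s_{(4,4)}$ and $s_{(2,6)}=-s_{(5,3)}$, we get
$$\chi_{4,8}=s_{(8)}+3s_{(6,2)}+2s_{(5,3)}+2s_{(4,4)}.$$
The cyclic words of length $8$ have character $s_{(8)}+3s_{(6,2)}+3s_{(5,3)}+3s_{(4,4)}$. So the generators have character $s_{(5,3)}+s_{(4,4)}$, as found by Drensky and Sadikova~\cite{DS}.

\end{document}
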